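\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SSS}{\Sigma^1_1}
\newcommand{\PPP}{\Pi^1_1}
\newcommand{\DDD}{\Delta^1_1}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\bPi}{\mathbf{\Pi}^0_3}
\newcommand{\bSi}{\mathbf{\Sigma}^0_3}

\begin{document}

\title{The Borel rank of $\Pi^1_1$-randomness via Lebesgue density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the following results of Greenberg, Monin
and Yu from the 2013 Logic Blog.

\noindent 1. The $\PPP$-random reals are the Solovay-$\SSS$-generic
reals, and hence form a $\bPi$ set. Lebesgue density is used to find a
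witness that a generic real lies in a given conull $\SSS$ set. The
ordinal $\omega_1^X$ plays no role.

\noindent 2. The bound is sharp, both for $\PPP$-randomness and for
higher weak 2-randomness. This needs only a Baire category argument.
\end{abstract}

\maketitle
\tableofcontents

\section{The $\Pi^1_1$-random reals form a $\mathbf{\Pi}^0_3$ set}

A real $X\in 2^\omega$ is called \emph{$\PPP$-random} if it belongs to
every conull $\SSS$ set. Greenberg and Monin \cite[Section 1]{Blog}
characterised these reals by a notion of genericity, and deduced that
they form a $\bPi$ set. The set is not $\bSi$ by
\cite[Sections 3 and 4]{Blog}. For the published accounts see
\cite{Monin,GM}. We reprove the characterisation and the upper bound in
this section, and the lower bound in Section~\ref{s:lower}.

A sequence $\{F_n\}$ of sets is \emph{uniformly $\SSS$} if the relation
$Y\in F_n$ is $\SSS$ in $n$ and $Y$.

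\begin{definition}[Greenberg and Monin]\label{def:generic}
A real $X$ is \emph{Solovay-$\SSS$-generic}, or \emph{generic} for
short, if the following holds for every uniformly $\SSS$ sequence
$\{F_n\}$ of closed sets of positive measure: $X$ lies in
$\bigcup_nF_n$, or in a closed $\SSS$ set of positive measure disjoint
from $\bigcup_n F_n$.
\end{definition}

The difficult implication is that generic reals are $\PPP$-random. The
proofs known to me obtain it by showing that $\omega_1^X=\CK$. They
approximate $\DDD$ sets effectively at each stage below $\CK$, control
the total error by an injection of $\CK$ into $\omega$, and bound the
stages by admissibility. They then use the theorem that
$\PPP$-randomness amounts to $\DDD$-randomness together with
$\omega_1^X=\CK$.

None of these tools is needed here. The idea is to write a conull $\SSS$
set as the projection of a tree, and to find a branch over $X$ one node
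at a time. At each step we move to a node whose projection has local
measure above $1/2$ along all sufficiently long initial segments of $X$.
This is a union of closed $\SSS$ conditions on $X$, so genericity
provides the next node.

\subsection{Background}
Let $\lambda$ be the uniform measure on $2^\omega$, let $[\sigma]$ be the
set of reals extending $\sigma$, and put
$\lambda_\sigma(A)=2^{|\sigma|}\lambda(A\cap[\sigma])$. We use that
$\SSS$ sets are measurable, and that $\SSS$ relations are closed under
$\wedge$, $\vee$, number quantifiers and existential real quantifiers. We
also use four textbook facts. For the first three see
\cite[Sections 4A and 4B]{Mosch}.

\begin{itemize}
\item[(F1)] Each $\SSS$ set $A$ has the form
$\{Y:\exists f\,(Y,f)\in[T]\}$ for a computable tree $T$ of pairs
$(\sigma,u)\in2^{<\omega}\times\omega^{<\omega}$ with $|\sigma|=|u|$. If
$A$ depends on number or real parameters, then $T$ is uniformly
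computable from them.
\item[(F2)] Each $\PPP$ set $V\subseteq\omega$ has a \emph{rank function}
$r\colon\omega\to\omega_1\cup\{\infty\}$. This means that
$V=\{v:r(v)<\infty\}$ and that the relation $r(v)<r(w)$ is $\PPP$.
Thus $r(v)\le r(w)$ is $\SSS$.
\item[(F3)] If $P\subseteq\omega^2$ is $\PPP$ and
$\forall m\,\exists c\,P(m,c)$, then some $\DDD$ function $h$ satisfies
$\forall m\,P(m,h(m))$. If a $\SSS$ set is contained in a $\PPP$ set,
then some $\DDD$ set lies between them.
\item[(F4)] (Lebesgue density theorem.) For measurable $A$, the values
$\lambda_{Y\uh n}(A)$ tend to $1$ for almost every $Y\in A$, and to $0$
for almost every $Y\notin A$.
\end{itemize}

Given $A$ and $T$ as in (F1), and a pair $s$ of strings of equal length,
let
\[
A_s=\{Y:\exists f\ [(Y,f)\in[T]\text{ and }(Y,f)\text{ extends }s]\}.
\]
These sets are uniformly $\SSS$, and $A_s$ is the union of the $A_t$ for
the one-step extensions $t$ of $s$.

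The first lemma is the classical result of Tanaka \cite{Tanaka} and Sacks
\cite{Sacks}. We include a proof, by the usual capacitability argument,
to show that it needs no ordinals.

\begin{lemma}\label{lem:measure}
Let $A$ be a $\SSS$ set, possibly depending on parameters. The relation
$\lambda(A)>q$ is $\SSS$ in the parameters and the rational $q$.
\end{lemma}

\begin{proof}
Take $T$ as in (F1), and compare strings of equal length coordinatewise.
For $u\in\omega^{<\omega}$ let $C_u$ be the union of the $[\sigma]$ such
that $(\sigma,v)\in T$ for some $v\le u$. This clopen set is computed
from $T$ and $u$, so it suffices to show that
\[
\lambda(A)>q\iff
\exists\text{ rational }q'>q\ \ \exists g\in\omega^\omega\ \ \forall n\ \
\lambda(C_{g\uh n})>q'.
\]
For any $g$ the sets $C_{g\uh n}$ decrease, and their intersection is
contained in $A$ by K\"onig's lemma. This gives $\Leftarrow$. For
$\Rightarrow$, take $q<q'<\lambda(A)$ and let
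$B_u=\bigcup\{A_{(\sigma,v)}:v\le u\}$. Then $B_u\subseteq C_u$,
$B_{\langle\rangle}=A$, and $B_u$ is the increasing union of the sets
$B_{uk}$, $k\in\omega$. So we can choose $g(0),g(1),\dots$ in turn,
keeping $\lambda(B_{g\uh n})>q'$.
\end{proof}

\subsection{From genericity to randomness}
For a $\SSS$ set $A$, put
\[
D_k(A)=\{Y:\forall n\ge k\ \ \lambda_{Y\uh n}(A)>1/2\},
\qquad D(A)=\bigcup_kD_k(A).
\]
Each $D_k(A)$ is closed. By Lemma~\ref{lem:measure} it is $\SSS$,
uniformly in $k$ and $A$. By (F4), the sets $D(A)$ and $A$ differ by a
null set.

\begin{lemma}\label{lem:cover}
Let $F$ be a closed $\SSS$ set, and let $\{F_n\}$ be a uniformly $\SSS$
sequence of closed sets with $\lambda(F-\bigcup_nF_n)=0$. Then every
generic $X\in F$ lies in some $F_n$.
\end{lemma}

\begin{proof}
First, $X$ lies in no null closed $\SSS$ set $H$. Indeed, by (F3) there
is a $\DDD$ sequence of clopen sets $C_m$ disjoint from $H$ with
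$\lambda(C_m)>1-2^{-m}$. Their union is conull, so it contains $X$ by
genericity.

Hence $F$ is not null, and so some $F_j$ is not null. If
$X\notin\bigcup_nF_n$, then genericity for $\{F_n\cup F_j\}_{n\in\omega}$
gives a closed $\SSS$ set $G\ni X$ disjoint from $\bigcup_nF_n$. Now
$F\cap G$ is a null closed $\SSS$ set containing $X$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hard}
Every generic real is $\PPP$-random.
\end{theorem}

\begin{proof}
Let $X$ be generic, and let $A$ be a conull $\SSS$ set with tree $T$. We
find pairs $s_0\prec s_1\prec\cdots$ such that $X\in D(A_{s_i})$ for all
$i$. The empty pair serves as $s_0$, because $D(A)=2^\omega$.

Suppose that $X\in D_k(A_{s_i})$. The set $A_{s_i}$ is the union of the
$A_t$ for the one-step extensions $t$ of $s_i$. So the closed sets
$D_j(A_t)$, for these $t$ and for $j\in\omega$, cover $D_k(A_{s_i})$ up
to a null set. By Lemma~\ref{lem:cover}, $X$ lies in some $D_j(A_t)$. Let
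$s_{i+1}=t$.

Write $s_i=(\sigma_i,u_i)$. As $X\in D(A_{s_i})$, the set
$A_{s_i}\subseteq[\sigma_i]$ meets every neighbourhood of $X$. Therefore
$s_i\in T$ and $\sigma_i\prec X$. So $(X,\bigcup_iu_i)\in[T]$, and
$X\in A$.
\end{proof}

\subsection{From randomness to genericity}
The next lemma is usually deduced from the fact that $\PPP$-random reals
satisfy $\omega_1^X=\CK$, and a reader who grants this may skip the
proof. We give a direct majority vote argument instead.

\begin{lemma}\label{lem:bound}
Let $X$ be $\PPP$-random. Let $V\subseteq\omega\times2^{<\omega}$ be a
$\PPP$ set such that $\forall n\,\exists k\,(n,X\uh k)\in V$. Then some
$\DDD$ subset of $V$ has the same property.
\end{lemma}

\begin{proof}
Fix a rank function $r$ for $V$, and for a real $Y$ let
\[
I(Y)=\{v:\exists n\,\forall k\ \ r(v)\le r(n,Y\uh k)\}.
\]
For each $n$, this set contains the pairs $(n,Y\uh k)$ of least rank.
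Also $I(X)\subseteq V$. So by (F3) it is enough to show that $I(X)$ is
$\SSS$.

The relation $v\in I(Y)$ is $\SSS$. So is $I(Y)\subseteq I(Z)$, which
says that $\forall n\,\exists m\,\forall l\,\exists k\
r(n,Y\uh k)\le r(m,Z\uh l)$. Hence the class $E_Y=\{Z:I(Z)=I(Y)\}$ is
$\SSS$ in the parameter $Y$. There are only countably many classes,
because each $I(Y)$ is determined by an initial segment of the countable
well-ordered range of $r$. So $\{Y:\lambda(E_Y)=0\}$ is null. It is
$\PPP$ by Lemma~\ref{lem:measure}, and therefore omits $X$.

By (F4) there is $\sigma$ with $\lambda_\sigma(E_X)>1/2$. No other class
satisfies this inequality, so
\[
v\in I(X)\iff\exists Y\ [\lambda_\sigma(E_Y)>1/2\ \wedge\ v\in I(Y)].
\]
This is $\SSS$ by Lemma~\ref{lem:measure}.
\end{proof}

\begin{theorem}\label{thm:equiv}
A real is $\PPP$-random if and only if it is Solovay-$\SSS$-generic.
\end{theorem}

\begin{proof}
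One direction is Theorem~\ref{thm:hard}. For the other, let $X$ be
$\PPP$-random and outside $\bigcup_nF_n$, where $\{F_n\}$ is as in
Definition~\ref{def:generic}. Apply Lemma~\ref{lem:bound} to
$V=\{(n,\sigma):[\sigma]\cap F_n=\emptyset\}$ to obtain a $\DDD$ set
$V'\subseteq V$. The open set
$U_n=\bigcup\{[\sigma]:(n,\sigma)\in V'\}$ contains $X$ and is disjoint
from $F_n$.

Arithmetically in $V'$, choose clopen sets $C_n\subseteq U_n$ with
$\lambda(U_n-C_n)\le2^{-n}$. The reals lying in infinitely many
$U_n-C_n$ form a null $\DDD$ set, so $X\in C_n$ for all but finitely many
$n$. After enlarging finitely many $C_n$ within $U_n$, we have $X\in C_n$
for all $n$. Then $\bigcap_nC_n$ is a closed $\DDD$ set disjoint from
$\bigcup_nF_n$. It contains $X$, so it has positive measure.
\end{proof}

\begin{corollary}\label{cor:upper}
The $\PPP$-random reals form a $\bPi$ set.
\end{corollary}

\begin{proof}
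There are countably many sequences $\{F_n\}$ in
Definition~\ref{def:generic}. For each of them, the reals satisfying the
requirement form a countable union of closed sets.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:hard} is modelled on the classical proof
that the Suslin operation preserves measurability
\cite[Section 29]{KechrisBook}. What is added here is the use of the sets
$D(A_s)$ as measurable envelopes, which makes the exceptional sets simple
enough for genericity to avoid them. Closed sets like $D_k(A)$ were used
for $\Pi^0_1$ classes by Day and Miller \cite{DM}, and density of $\SSS$
classes is studied in \cite{Blog,MNZ}. Null sets of the shape in
Lemma~\ref{lem:cover} also appear as tests in the work of Greenberg and
Monin \cite{GM}. Discarding the null classes in Lemma~\ref{lem:bound}
follows the construction of the largest $\PPP$ null set
\cite{Kechris,HN}, and the majority vote goes back to Sacks. The
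approximation by closed sets in Theorem~\ref{thm:equiv} is essentially
that of \cite{Blog}.
\end{remark}

\section{The bound is sharp, also for higher weak 2-randomness}
\label{s:lower}

Open sets $U_m$ are \emph{uniformly $\PPP$} if they are generated by
uniformly $\PPP$ sets of strings. A real is \emph{higher weakly 2-random}
(or strongly $\PPP$-ML-random) if it avoids every null intersection
$\bigcap_mU_m$ of such sets. It is \emph{$\PPP$-difference random} if it
avoids every set $F\cap\bigcap_mU_m$ where, instead, $F$ is a closed
$\SSS$ set and $\lambda(F\cap U_m)\le2^{-m}$. See \cite{BGM} for
background. We write $\mathcal R$ for the set of $\PPP$-random reals.

\begin{theorem}\label{thm:lower}
Let $\mathcal C\supseteq\mathcal R$ be a set each of whose members is
higher weakly 2-random or $\PPP$-difference random. Then $\mathcal C$ is
not $\bSi$.
\end{theorem}

The proof in \cite[Sections 3 and 4]{Blog} forces with closed $\SSS$
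sets. It uses the characterisation of generics, and two results relating
randomness to higher Turing reducibility and the higher version of
$\Omega$. We keep its Baire category step, but carry it out along a tree
for a $\SSS$ set. This is in the spirit of Yu's Gandy topology proof that
$\mathcal R$ is not $\mathbf\Sigma^0_2$ \cite[Section 2]{Blog}. The one
further fact we quote, also used there, is Kechris' theorem that
$\mathcal R$ is $\SSS$ \cite{Kechris}; a short proof is in \cite{HN}.

Call a string $\tau$ a \emph{gap} of a closed set $F$ if $[\tau0]$ or
$[\tau1]$ is disjoint from $F$. Let $F^*$ be the set of $Y\in F$ that
have infinitely many gaps of $F$ as initial segments.

\begin{lemma}\label{lem:gaps}
Let $F$ be closed.
\begin{itemize}
\item[(a)] $F^*$ is null. If $F$ is nowhere dense, then $F^*$ is comeager
in $F$.
\item[(b)] If $F$ is $\SSS$, then no member of $F^*$ is $\PPP$-difference
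random or higher weakly 2-random.
\end{itemize}
\end{lemma}

Part (b) is related to the theorem of Chong and Yu \cite{CY} that
left-$\PPP$ reals are not higher weakly 2-random. The difference test
below is a variant of the one in \cite[Section 3]{Blog}.

\begin{proof}
(a) Let $U_m$ be the open set of reals having at least $m$ gaps as
initial segments, so that $F^*=F\cap\bigcap_mU_m$. Let $K_m$ be the union
of the cylinders $[\tau]$ that meet $F$ and for which $\tau$ is the
$m$-th gap along itself. These cylinders are disjoint. Only one half of
each meets $F$, and these halves cover both $K_{m+1}$ and $F\cap U_m$.
Hence $\lambda(F\cap U_m)\le\lambda(K_m)/2\le2^{-m}$ for $m\ge1$.

Suppose that $F$ is nowhere dense and $[\rho]$ meets $F$. Take a shortest
extension $\tau i$ of $\rho$ whose cylinder misses $F$. Then
$\tau\succeq\rho$ is a gap and $[\tau(1-i)]$ meets $F$. Repeating this
shows that each $F\cap U_m$ is dense in $F$.

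(b) The set $V=\{\sigma:[\sigma]\cap F=\emptyset\}$ is $\PPP$. So the
$U_m$ are uniformly $\PPP$, and the bound in (a) shows that no member of
$F^*$ is $\PPP$-difference random.

Now let $r$ be a rank function for $V$. Let $O_m$ be the union of the
$[\tau]$ such that
\[
|\tau|\ge m\quad\text{and}\quad
\exists i<2\ \ \forall\rho\preceq\tau\ \ r(\tau i)<r(\rho).
\]
The $O_m$ are uniformly $\PPP$. We have $F^*\subseteq\bigcap_mO_m$,
because all initial segments of a member of $F$ have rank $\infty$. It
remains to show that $\bigcap_mO_m$ is null.

For $\alpha$ in the range of $r$, consider the closed set
$H_\alpha=\{Y:\forall\rho\prec Y\ r(\rho)\ge\alpha\}$. Given
$Y\in\bigcap_mO_m$, let $\alpha=\min_{\rho\prec Y}r(\rho)$. Then
$Y\in H_\alpha$, and infinitely many $\tau\prec Y$ have an $i$ with
$r(\tau i)<\alpha$. Each such $\tau$ is a gap of $H_\alpha$. Thus
$\bigcap_mO_m\subseteq\bigcup_\alpha H_\alpha^*$, which by (a) is a
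countable union of null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume that $\mathcal C=\bigcup_iG_i$ where each $G_i$ is $G_\delta$. Fix
a nowhere dense $\Pi^0_1$ class $Q$ of positive measure, for instance the
reals that have a $1$ in each interval $[2^n,2^{n+1})$. Since
$\mathcal R$ is conull, $A=\mathcal R\cap Q$ is a nonempty $\SSS$ set.
Let $T$ be a tree for $A$. Starting from the empty pair, we choose
$s_0\prec s_1\prec\cdots$ such that $A_{s_i}\ne\emptyset$ and
$A_{s_{i+1}}\cap G_i=\emptyset$.

Given $s_i$, let $F$ be the closure of $A_{s_i}$. It is $\SSS$, and it is
nowhere dense because $F\subseteq Q$. By Lemma~\ref{lem:gaps}, the
$G_\delta$ set $G_i\cap F$ is disjoint from a comeager subset of $F$. By
the Baire category theorem it is not dense in $F$. So some $[\tau]$ meets
$F$ but not $G_i\cap F$. Then $[\tau]$ meets $A_{s_i}$, so there is
$(Y,f)\in[T]$ extending $s_i$ with $\tau\prec Y$. Let $s_{i+1}$ be an
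initial segment of $(Y,f)$ longer than both $s_i$ and $\tau$. Then
$Y\in A_{s_{i+1}}\subseteq F\cap[\tau]$, as required.

The $s_i$ determine a branch $(X,f)$ of $T$, and $X\in A_{s_i}$ for every
$i$. So $X$ belongs to $\mathcal R\subseteq\mathcal C$ but to no $G_i$, a
contradiction.
\end{proof}

\begin{corollary}
The set of $\PPP$-random reals and the set of higher weakly 2-random
reals are both $\bPi$, and neither is $\bSi$.
\end{corollary}

\begin{proof}
The first set is $\bPi$ by Corollary~\ref{cor:upper}. The complement of
the second is a countable union of $G_\delta$ sets, each of them $\PPP$
and null. So the second set is $\bPi$ and contains $\mathcal R$.
Theorem~\ref{thm:lower} applies to both.
\end{proof}

\end{document}
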